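\documentclass[12pt,reqno]{amsart}

\usepackage[a4paper,left=29mm,right=29mm,top=29mm,bottom=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
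\newcommand{\cY}{\mathcal Y}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}

\title[Global regularity by weak electromagnetic fields]{Global Regularity by Weak Electromagnetic Fields for the Three-Dimensional Navier--Stokes--Maxwell System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth, mean-zero, divergence-free velocity on $\T^3$,
however large, generates a global smooth solution of the unforced
Navier--Stokes--Maxwell system when it is paired with a suitable smooth
electromagnetic datum of arbitrarily small energy. More generally, the data of
global smooth solutions approximate in $L^2$ every finite-energy state whose
electromagnetic part is small in $H^{3/4}$. If the electromagnetic
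perturbation is measured in $L^p$ with $p<2$, no smallness is needed.

The proof uses the Lorentz force of high-frequency waves as a friction. A wave
concentrated on a set of small capacity is shielded from the fluid by
viscosity. Nested families of focusing rays make this shielding an arbitrary
function of time, so that a time-dependent friction can be encoded in the
initial field. We then construct a friction that prevents singularities and
whose encoding costs arbitrarily little energy.
\end{abstract}

\subjclass[2020]{Primary 35Q35; Secondary 35Q61, 35B65, 35B27, 76W05}
\keywords{Navier--Stokes--Maxwell system, large-data global regularity, Lorentz force, geometric optics, Brinkman homogenization, tamed Navier--Stokes equations}
\maketitle

\section{Introduction and main results}\label{sec:introduction}

The incompressible Navier--Stokes--Maxwell system with Ohm's law, with all
physical constants equal to one, is
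\begin{equation}\label{eq:NSM}
 \begin{gathered}
 \partial_tu+u\cdot\nabla u-\Delta u+\nabla p=j\times B,
 \qquad \diver u=\diver B=0,\\
 \partial_tE-\curl B=-j,
 \qquad \partial_tB+\curl E=0,
 \qquad j=E+u\times B.
 \end{gathered}
\end{equation}
We work on $\T^3=(\R/2\pi\Z)^3$ and write $X=(E,B)$. The only known
a priori bound for large solutions is the energy identity
\begin{equation}\label{eq:energy}
 \tfrac12\norm{(u,X)(t)}_2^2
 +\int_0^t\bigl(\norm{\nabla u}_2^2+\norm{j}_2^2\bigr)
 =\tfrac12\norm{(u_0,X_0)}_2^2 .
\end{equation}
For $X=0$ the system reduces to the Navier--Stokes equations.

In 2D, Masmoudi \cite{Masmoudi} proved global well-posedness for large data
with $X_0\in H^s$, $s>0$. In 3D, global regular solutions are known for small
data \cite{IK,GIM,HIS,SaidHouari} and for special classes of large data, such
as the axisymmetric class of \cite{AHH}. For a general large velocity,
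Ars\'enio and Gallagher \cite{AG} construct global \emph{weak} solutions on
$\R^3$ when $X_0$ is small in $\dot H^s$, $\frac12\le s<\frac32$, in terms of
the energy. Regularity of all these solutions would include global regularity
for the Navier--Stokes equations.

Our starting point is the work of Yu \cite{Yu} on the Maxwell--Ohm equations
with a prescribed velocity. There a polarized high-frequency packet exchanges
energy with the flow along a light ray and leaves a nonzero Lorentz force in
the weak limit, which obstructs compactness. In the coupled system the same
force is a drag. We show that this drag can be programmed through the initial
field, and that an arbitrarily weak field suffices to keep the flow smooth
forever.

Call $(u_0,X_0)$ \emph{admissible} if $u_0$ and $B_0$ are divergence-free and
have mean zero.

\begin{theorem}[Global regularity at vanishing energy cost]\label{thm:main}
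For every $R>0$ there is $\delta(R)>0$ with the following property. Let
$(u_0,X_0)$ be smooth and admissible, with
\begin{equation}\label{eq:class}
 \norm{u_0}_{L^2}\le R,\qquad \norm{X_0}_{H^{3/4}}\le\delta(R).
\end{equation}
For every $\eps>0$ there is a smooth admissible datum $(u_0,X_0')$ with
\[
 \norm{X_0'-X_0}_{L^2}<\eps
\]
whose solution of \eqref{eq:NSM} is smooth on $[0,\infty)\times\T^3$.
\end{theorem}

The velocity $u_0$ is not modified, and no force is applied. The choice $X_0=0$
is allowed for every $u_0$. Thus any singularity of the unforced
Navier--Stokes equations arising from smooth mean-zero data is removed by an
initial electromagnetic field of arbitrarily small energy.

\begin{theorem}[Arbitrary electromagnetic data]\label{thm:Lp}
Let $(u_0,X_0)$ be any smooth admissible datum, and let $1\le p<2$ and
$\eps>0$. There is a smooth admissible datum $(u_0,X_0')$ with
$\norm{X_0'-X_0}_{L^p}<\eps$ whose solution of \eqref{eq:NSM} is smooth on
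$[0,\infty)\times\T^3$.
\end{theorem}

A \emph{Leray solution} is a weak solution that is weakly continuous in $L^2$
and satisfies \eqref{eq:energy} as an inequality.

\begin{corollary}[Finite-energy data]\label{cor:generic}
Let $\mathcal G$ be the $L^2$ closure of the set of smooth admissible data with
global smooth solutions. Then $\mathcal G$ contains every admissible datum in
$L^2\times H^{3/4}$ that satisfies \eqref{eq:class} for some $R$. Each datum in
a dense $G_\delta$ subset of $\mathcal G$ has exactly one global Leray
solution, and this solution satisfies \eqref{eq:energy} with equality.
\end{corollary}

We do not prove that $\mathcal G$ is the whole energy space, and the existence
of Leray solutions for all finite-energy data in 3D is not settled here. The
field $X_0'$ depends on $u_0$, and we have no useful bound on its derivatives.

Known mechanisms that regularize large 3D flows rely on a large parameter:
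fast rotation \cite{BMN}, a strong background magnetic field \cite{JRZ}, or
strong transport noise \cite{FL}. The solutions of Cheskidov and Hou
\cite{CH}, smooth for positive times, are built by convex integration in an
infinite-energy setting. In Theorem~\ref{thm:main} the perturbation is small
in the energy norm and is made only at time zero. We know of no earlier
statement of this kind for \eqref{eq:NSM} or for the Navier--Stokes equations.

The proof has two parts. The first converts a friction into an initial field.
A wave with direction $\omega$, magnetic polarization $b$, and energy density
$a$ exerts the force $-a(I-b\otimes b)(u-\omega)$, and it does so along its
whole path. To turn it off, we concentrate it on small discs of energy $m$ and
radius $r$. Each disc carries the nearby fluid with it, and the drag acquires
a series resistance proportional to $m/r$. If the rays of a disc focus at time
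$t_0$, this resistance has the profile $(\ell^2+(t-t_0)^2)^{-1/2}$. Nesting the
construction adds the resistances. Since $1/|t|$ just fails to be integrable,
positive sums of these profiles approximate every smooth, compactly supported
nonnegative function of time. The wave can therefore be switched on and off
at will.

The second part finds a regularizing friction coefficient $\mu$ with small
total variation along the rays, which is the energy needed to encode it. A
cubic damping acting at very large velocities gives smoothness, but its cost
need not be small. We add a second cubic damping with a small coefficient. It
forces an energy equality in the limit, and this makes the cost of the first
damping vanish.

Several ingredients are borrowed. Regularity under cubic damping is due to
R\"ockner and Zhang \cite{RZ}, and the corresponding energy equality to Hajduk
and Robinson \cite{HR}. The $L^1_tB^{3/2}_{2,1}$ velocity estimate follows
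\cite{AG}. The size of the discs is the critical one of Brinkman
homogenization \cite{Allaire,DGR}, and the mobility of a disc is classical
\cite{HB}. The nested focusing is analogous to Falconer's sets with prescribed
projections \cite{Falconer}. The packets are those of polarized geometric
optics, as in \cite{Yu}, estimated in the Wiener algebra as in \cite{JMR}.

Section~\ref{sec:beams} introduces fluids coupled to beams and treats their
behavior at large times. Section~\ref{sec:realization} encodes a prescribed
friction in the initial field. Section~\ref{sec:friction} constructs the
frictions and proves the three results above.

\section{Beam systems and quiescent solutions}\label{sec:beams}

We write $\bar u$ for the spatial mean, $|x|$ for the distance to the origin in
$\T^3$, $\PP$ for the Leray projection (the identity on constants), and $\A$
for the Wiener algebra, with $\norm f_\A=\sum_k|\widehat f(k)|$. All data are
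smooth and admissible. Put
\[
 \cL(u,X)=(E+u\times B)\times B,
 \qquad
 \cD g(t)=\int_0^te^{(t-t')\Delta}\PP g(t')\dd t'.
\]
Let $\cS(t)$ be the Maxwell--Ohm semigroup with $u=0$. It is a contraction on
each Fourier mode. On fields whose magnetic part is divergence-free and has
mean zero, its symbol is bounded by $Ce^{-t/2}$. Indeed, the transverse
eigenvalues solve $\lambda^2+\lambda+|k|^2=0$ with $|k|\ge1$, and the remaining
electric modes decay at rate one.

\subsection{Switched and screened beams}

\begin{definition}[Beam system]\label{def:beam}
A \emph{beam} consists of orthogonal unit vectors $\omega,b$, a density
$\rho=\varphi^2$ with $\varphi\in C^\infty(\T^3;\R)$, a smooth initial
amplitude $\alpha_0>0$, and one of the two laws below. Put
\[
 P=I-b\otimes b,\qquad
 \Theta=\tfrac1{32}(3I-\omega\otimes\omega),\qquad
 V(t,y)=u(t,y+t\omega)-\omega .
\]
The beam has an amplitude $\alpha(t,y)$ and a drag $F(t,y)$, which satisfy
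$\partial_t\alpha=\omega\cdot F$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item A \emph{switched} beam has $F=\kappa\alpha PV$. The given function
$\kappa(t,y)\in[0,1]$ is smooth apart from finitely many jumps in time, and
equals one for large $t$.
\item A \emph{screened} beam has $F=\cR(\alpha,s)V$, where
\[
 \cR(\alpha,s)=\alpha(I+\alpha s\Theta)^{-1}P .
\]
The given \emph{screen} $s(t,y)\ge0$ is smooth and bounded. The beam is
\emph{bare} if $s=0$.
\end{enumerate}
For finitely many beams and functions $g_i$ attached to them, set
\[
 \av g(t,x)=\sum_i(\rho_ig_i)(t,x-t\omega_i),
 \qquad
 \norm{g(t)}_\infty=\max_i\sup_{y\in\supp\rho_i}|g_i(t,y)| .
\]
The \emph{beam system} is \eqref{eq:NSM} with the additional force $-\av F$ in
the momentum equation. Its initial beam energy is
$\cE=\sum_i\int\rho_i\alpha_{0,i}$.
\end{definition}

The matrices $P$ and $\Theta$ commute, and
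\begin{equation}\label{eq:R}
 |\cR|\le\min(\alpha,16/s),\qquad
 |\partial_\alpha\cR|\le1,\qquad
 |\partial_s\cR|\le\alpha^2 .
\end{equation}
The screened law is equivalent to $F=\alpha P(V-s\Theta F)$. Hence screens add
in series:
\begin{equation}\label{eq:series}
 F=\cR(\alpha,s^0+s')V
 \quad\Longrightarrow\quad
 F=\cR(\alpha,s')(V-s^0\Theta F).
\end{equation}
Since $|\partial_t\alpha|\le\alpha|V|$, the amplitudes stay positive and finite
while $u$ is bounded.

The mild form of a beam system is
\begin{equation}\label{eq:mild}
 \begin{gathered}
 u=e^{t\Delta}u_0+\cD\bigl(-\diver(u\otimes u)+\cL(u,X)-\av F\bigr),\\
 X=\cS(t)X_0-\int_0^t\cS(t-t')(u\times B,0)\dd t',
 \qquad
 \alpha=\alpha_0+\int_0^t\omega\cdot F\dd t' .
 \end{gathered}
\end{equation}
In $H^{7/4}\times H^{7/4}\times C(\T^3)$ this is a Volterra equation with a
locally Lipschitz nonlinearity and an integrable kernel, because
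$\norm{e^{\tau\Delta}}_{L^2\to H^{7/4}}\le C(1+\tau^{-7/8})$. By \eqref{eq:R}
the Lipschitz constants do not depend on the screens or switches. Without
beams the same holds in $\A\times\A$. We use three standard consequences.

First, there is a unique maximal solution, and tame product estimates show
that it is smooth (in time, away from the jumps of $\kappa$). Second, it
continues as long as $\norm u_\infty+\norm X_4$ is bounded. Indeed, the forces
are then bounded in $L^2$, so \eqref{eq:mild} bounds $u$ in $H^{7/8}$ and then
in $H^{7/4}$, and the equation for $X$ is linear. The bound on
$\norm u_{H^{7/4}}$ is uniform in time if those on $\norm u_\infty$,
$\norm X_4$, and $\norm\alpha_\infty$ are. Third, Gronwall's lemma gives a
\emph{stability principle}: if a bounded sequence satisfies \eqref{eq:mild} on
$[0,T]$ up to errors tending uniformly to zero in one of these spaces, then
the exact solutions eventually exist on $[0,T]$ and differ from it by $o(1)$.

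\subsection{Kernel and multiplier estimates}

Let $K(\tau,x)$ be the kernel of $e^{\tau\Delta}\PP$ on $\T^3$, and $K_{\R^3}$
its analogue on $\R^3$. Writing both as $HI+\int_\tau^\infty\nabla^2H$, with
$H$ the heat kernel, gives the classical bounds
\[
 |K(\tau,x)|\le C(|x|+\sqrt\tau)^{-3}\quad(\tau\le1),
 \qquad
 |K(\tau,x)-(2\pi)^{-3}I|\le Ce^{-\tau}\quad(\tau\ge1).
\]
Moreover $K-K_{\R^3}$ is bounded for $\tau,|x|\le1$, and
\[
 \int_0^\infty K_{\R^3}(\tau,x)\dd\tau
 =G(x):=\frac1{8\pi|x|}\Bigl(I+\frac{x\otimes x}{|x|^2}\Bigr).
\]
The operator $e^{\tau\Delta}\PP\diver$ has norm at most
$C\tau^{-1/2}e^{-\tau/2}$ on $L^\infty$, $\A$, and $H^2$. In time $\tau\le1$ a
ray moves by $\tau\le\sqrt\tau$, so
\begin{equation}\label{eq:ray-kernel}
 |K(\tau,x+\tau\omega)|\le C(|x|+\sqrt\tau)^{-3},
 \qquad
 \int_0^1|K(\tau,x+\tau\omega)|\dd\tau\le\frac C{|x|} .
\end{equation}
The relevant size of a family of beams is therefore its Newtonian potential
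\[
 \cK(t)=\sup_x\int_{\T^3}\frac{\av1(t,x')}{|x-x'|}\dd x' .
\]
With $[f]=\sup_{x,r}r^{-1}\int_{B(x,r)}|f|$, we have $[f]\le C\norm f_2$ and
\begin{equation}\label{eq:K-controls}
 [\av g]+\norm{\av g}_1+\norm{\av g}_{H^{-1}}\le C\cK\norm g_\infty .
\end{equation}
Let $\norm v_\cY$ be the norm of multiplication by $v$ on $H^{3/4}$. Recall
that $H^{3/4}\subset L^4$.

\begin{lemma}[Multiplier bound]\label{lem:multiplier}
If $v=e^{t\Delta}v_0+\cD(\diver H+f)$, then $\norm{v(t)}_\cY\le C\Xi$, where
$C$ is absolute and
\[
 \Xi=\norm{v(t)}_\infty+\norm{\nabla e^{t\Delta}v_0}_\infty
 +\sup_{[0,t]}\bigl(\norm H_\infty+[f]\bigr).
\]
\end{lemma}

\begin{proof}
Subscripts denote dyadic frequency blocks. We claim that, for $1\le M<N$,
\begin{equation}\label{eq:block}
 \norm{v_N(t)}_{L^2(B(x,1/M))}\le C\Xi N^{-1}M^{-1/2}.
\end{equation}
The contributions of $v_0$ and $H$ are bounded pointwise by $C\Xi/N$, which
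suffices. The kernel of the $N$th block of $e^{\tau\Delta}\PP$ is bounded by
$e^{-c\tau N^2}k_N$, where $k_N=CN^3(1+N|x|)^{-10}$. The function $k_N*|f|$ is
at most $CN^2[f]$, and its integral over $B(x,1/M)$ is at most $C[f]/M$. Its
$L^2$ norm on that ball is thus at most $CNM^{-1/2}[f]$. Integration in $\tau$
proves \eqref{eq:block}.

For a partition into cubes $Q$ of side comparable to $1/M$, the local
Bernstein inequality gives $\sum_Q\sup_Q|g_M|^2\le CM^3\norm{g_M}_2^2$. Hence
$\norm{v_Ng_M}_2\le C\Xi(M/N)\norm{g_M}_2$. Since $3/4<1$, Schur's test bounds
$\sum_{N>8M}v_Ng_M$ in $H^{3/4}$ by $C\Xi\norm g_{H^{3/4}}$. The rest of the
product is $\sum_Mv_{\le8M}g_M$, whose norm is at most
$C\norm v_\infty\norm g_{H^{3/4}}$; see \cite[Chapter~2]{BCD}.
\end{proof}

\subsection{The small-data regime}

\begin{lemma}[Trapping]\label{lem:trapping}
The following holds for a sufficiently small absolute constant $\eps_0>0$.
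\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item Let $(u,X)$ solve \eqref{eq:NSM} with an additional force $-\av F$ on
$[T,T')$. Assume $\norm{u(T)}_\infty+\norm{X(T)}_{H^{3/4}}\le2\eps_0$ and, for
$T\le t<T'$,
\begin{equation}\label{eq:small-force}
 \cK(t)\sup_{[\max(T,t-1),t]}\norm F_\infty\le\eps_0,
 \qquad
 \int_T^t\norm{\av F}_1\le\eps_0 .
\end{equation}
Then $\norm{u(t)}_\infty\le1/8$,
$\norm{X(t)}_{H^{3/4}}\le Ce^{-(t-T)/4}\norm{X(T)}_{H^{3/4}}$, and
\begin{equation}\label{eq:mean}
 |\bar u(t)-\bar u(T)|\le C\norm{X(T)}_{H^{3/4}}^2+\int_T^t\norm{\av F}_1 .
\end{equation}
If $T'=\infty$ and the first quantity in \eqref{eq:small-force} tends to zero,
then $\norm{u-\bar u}_\infty\to0$.
\item Let $(u,X)$ solve \eqref{eq:NSM}, possibly with an additional force
$-\lambda(t)u$, $\lambda\ge0$. If $\norm u+\norm X=\eta\le2\eps_0$ at some
time, in $\A$ or in $H^2$, then the solution is global and this norm remains
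at most $C\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), work on an interval where
$\norm u_\infty+\norm X_{H^{3/4}}\le A\eps_0$, with $A$ a large absolute
constant chosen before $\eps_0$. Lemma~\ref{lem:multiplier} and
\eqref{eq:K-controls} give
$\norm{u(t)}_\cY\le CA\eps_0(1+(t-T)^{-1/2})$. For small $\eps_0$, the decay of
$\cS$ and Gronwall's lemma give the estimate on $X$, with $C$ independent of
$A$. Thus $\norm{\cL}_2\le Ce^{-(t-T)/2}\norm{X(T)}_{H^{3/4}}^2$. Estimate the
Duhamel integral of $\av F$ by \eqref{eq:ray-kernel} for $\tau\le1$, and by the
boundedness of $K$ for $\tau\ge1$. This yields
\[
 \norm{u(t)}_\infty\le C\eps_0+C(A\eps_0)^2,
\]
and the bootstrap closes. Averaging the momentum equation gives
\eqref{eq:mean}. In the equation for $u-\bar u$ the kernels decay
exponentially, and $u\otimes u$ may be replaced by
$u\otimes u-\bar u\otimes\bar u$. Hence
$\limsup\norm{u-\bar u}_\infty\le C\eps_0\limsup\norm{u-\bar u}_\infty$, which
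proves the last assertion.

For (ii), repeat the bootstrap with the algebra norm in place of the norms of
$L^\infty$, $H^{3/4}$, and $\cY$. The extra force multiplies the heat semigroup
by a scalar factor at most one.
\end{proof}

\begin{definition}[Quiescent solution]
A solution of a beam system is \emph{quiescent} if it is global and, as
$t\to\infty$,
\[
 \norm{X(t)}_{H^{3/4}}\to0,\qquad
 \norm{\alpha(t)}_\infty=O(e^{-t/2}),\qquad
 \limsup\norm{u(t)}_\infty<\eps_0 .
\]
\end{definition}

The next lemma reduces each later approximation to bounded time intervals.

\begin{lemma}[Persistence]\label{lem:persistence}
Let $(u,X,\alpha)$ be quiescent, and let $(u_n,X_n,\alpha_n)$ solve screened
systems. Suppose there are $\Gamma,T_0$ such that $s_n\le\Gamma$ and
$\cK_n(t)\le\Gamma(1+t)^8$ for $t\ge T_0$. Suppose also that, for each
$T\ge T_0$, the solutions exist on $[0,T]$ for large $n$ and
\begin{gather*}
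 \limsup_n\norm{\alpha_n(T)}_\infty\le\norm{\alpha(T)}_\infty,
 \qquad X_n(T)\to X(T)\ \text{in }H^{3/4},\\
 \limsup_n\norm{u_n(T)-u(T)}_\infty\le\Gamma e^{-T/2}.
\end{gather*}
Then $(u_n,X_n,\alpha_n)$ is quiescent for large $n$, and $\alpha_n$ decreases
after a time independent of $n$.
\end{lemma}

\begin{proof}
Fix $\eps_1$ with $\limsup\norm u_\infty<\eps_1<\eps_0$. Take $T$ large and
then $n$ large. Then $\norm{u_n(T)}_\infty<\eps_1$,
$\norm{\alpha_n(T)}_\infty\le Ce^{-T/2}$, and $X_n(T)$ is as small as we wish.
After time $T$, as long as $|u_n|\le1/4$,
\[
 \partial_t\alpha_n=\frac{\alpha_n(u_n\cdot\omega-1)}{1+s_n\alpha_n/16}
 \le-\frac{\alpha_n}2 .
\]
Thus $\norm{F_n(t)}_\infty\le Ce^{-t/2}$, with $C$ independent of $T$ and $n$.
Both quantities in \eqref{eq:small-force} are $O((1+T)^8e^{-T/2})$, and the
first tends to zero as $t\to\infty$. Lemma~\ref{lem:trapping} closes the
bootstrap, and \eqref{eq:mean} gives $\sup_{t\ge T}|\bar u_n|<\eps_0$.
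\end{proof}

\section{Realization of a prescribed friction}\label{sec:realization}

This section proves the following statement.

\begin{proposition}[Realization]\label{prop:realization}
Let $(\omega_i,b_i)$ be finitely many orthonormal pairs, and put
$P_i=I-b_i\otimes b_i$. Let $(u,X)$ be a smooth solution on $[0,T_1]$ of
\eqref{eq:NSM} with the additional force $-\sum_i\mu_iP_i(u-\omega_i)$. Assume
that there are smooth $a_i>0$ and that the $\mu_i$ are smooth, with
\begin{equation}\label{eq:budget}
 (\partial_t+\omega_i\cdot\nabla)a_i=\mu_i(u\cdot\omega_i-1),
 \qquad 0\le\mu_i\le a_i .
\end{equation}
Assume finally that
\begin{equation}\label{eq:terminal}
 \norm{u(T_1)}_\infty+\norm{X(T_1)}_{H^{3/4}}\le\frac{\eps_0}4,
 \qquad
 \sum_i\int a_i(T_1)\le\frac{\eps_0}4 .
\end{equation}
Then for every $\eta>0$ there is a smooth admissible datum $(u_0,X_0')$ whose
solution of \eqref{eq:NSM} is globally smooth, such that
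\[
 \norm{X_0'-X_0}_2^2\le2\sum_i\int a_i(0)+\eta,
\]
and $|X_0'-X_0|\le\eta$ outside a set of measure at most $\eta$.
\end{proposition}

We pass from switched beams to screened beams, then to bare beams, and finally
to electromagnetic waves. Each approximation is fixed before the next one is
chosen, so no estimate needs to be uniform in earlier choices.

\subsection{From switches to focal screens}

A \emph{focal screen} is a function
\begin{equation}\label{eq:focal}
 s(t,y)=\frac{c(y)}{\sqrt{\ell^2+(t-t_0)^2}},
 \qquad c\in C^\infty(\T^3),\quad c>0,\quad \ell>0,\quad t_0\in\R .
\end{equation}

\begin{lemma}[Synthesis of a switch]\label{lem:switch}
Suppose a switched system has a quiescent solution. One can replace each
switch by a nonempty finite sum of focal screens, keeping all other data, so
that the new solution is quiescent.
\end{lemma}

\begin{proof}
Fix a smooth $\chi:\R\to[0,1]$ that vanishes on $(-\infty,0]$ and equals one on
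$[1,\infty)$. For $t=(k+\tau)/n$, with $k\ge0$ an integer and $0\le\tau\le1$,
set
\[
 s_n(t,y)=n\,\chi\bigl(n(\tau-\kappa(k/n,y))\bigr)\,\chi\bigl(n(1-\tau)\bigr).
\]
Extended by zero to $t<0$, this function is smooth, and its support in time
lies in a fixed bounded interval. Up to a fraction $O(1/n)$ of each time step,
$s_n=0$ on a fraction $\kappa(k/n,y)$ of the step and $s_n=n$ on the rest. By
\eqref{eq:R}, along the given solution,
\[
 \int_0^t\bigl(\cR(\alpha,s_n)-\kappa\alpha P\bigr)V\dd t'\longrightarrow0
\]
uniformly in $y$ and for bounded $t$, with bounded integrand. The corresponding
force error tends to zero weakly-$*$ in $L^\infty_{t,x}$. The operator $\cD$
maps bounded subsets of $L^\infty_{t,x}$ to relatively compact subsets of
$C([0,T];H^{7/4})$, so the errors in \eqref{eq:mild} tend to zero. The stability
principle and Lemma~\ref{lem:persistence} give a quiescent solution for some
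$s=s_n$.

Next, as $\ell\to0$,
\[
 \frac1{2\log(1/\ell)}\int_\R\frac{s(t_0,y)}{\sqrt{\ell^2+(t-t_0)^2}}\dd t_0
 \longrightarrow s(t,y)
 \quad\text{uniformly on }\R\times\T^3 .
\]
Indeed, the normalized kernel has mass $1+o(1)$ on every fixed bounded
neighborhood of the origin, and tends to zero uniformly outside it. For fixed
$\ell$, Riemann sums approximate the integral uniformly. After adding a small
positive constant to each coefficient, they are sums of focal screens. By
\eqref{eq:R}, the stability principle and Lemma~\ref{lem:persistence} apply
again.
\end{proof}

\subsection{A lattice of focusing discs}

Let $D$ be the closed unit disc of $\omega^\perp$, and let $\sigma$ be the
probability measure on $D$ with density $(2\pi)^{-1}(1-|z|^2)^{-1/2}$. It
satisfies
\begin{equation}\label{eq:disc}
 \sigma(B(x,r))\le Cr^{3/2},
 \qquad
 G*\sigma=\Theta\quad\text{on }D .
\end{equation}
For the identity, use polar coordinates centered at an interior point of $D$.
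The density has integral $1/2$ on every chord, so
\[
 G*\sigma=\frac12\int_0^\pi G(e_\vartheta)\dd\vartheta
 =\frac1{16}\Bigl(I+\frac12(I-\omega\otimes\omega)\Bigr)=\Theta,
\]
where $e_\vartheta$ parametrizes the unit circle of $\omega^\perp$. The first
bound in \eqref{eq:disc} makes $G*\sigma$ continuous, which covers the boundary.

\begin{lemma}[Removal of one focal screen]\label{lem:cluster}
There is an absolute $c_0\in(0,1)$ with the following property. Suppose a
screened system has a quiescent solution, and put
$\alpha_*=\sup_t\norm{\alpha(t)}_\infty$. Suppose $s_i=s_i^0+s_i'$, where
$s_i'\ge0$ and $s_i^0$ is a focal screen with
$(\alpha_*+1)\sup s_i^0\le c_0$.

Then there is a sequence of screened systems with the same $(u_0,X_0)$ and with
quiescent solutions, in which every screen has the form $s_i'(t,y)$ with $i$
and $y$ fixed. Their amplitudes are at most $\alpha_*+o(1)$, their initial beam
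energies tend to $\cE$, and the total measure of the supports of their
densities tends to zero.
\end{lemma}

\begin{proof}
Let $h=2\pi/N$ with $N\to\infty$. Constants may depend on the given solution,
unless they are called absolute.

\smallskip\noindent\emph{Step 1: the new beams.}
Attach to beam $i$ a lattice $o_i+h\Z^3$. We choose the offsets successively so
that the moving points $y+t\omega_i$, for all $i$ and all lattice points $y$,
stay at mutual distance at least $h^2$ for $0\le t\le h^{-1/2}$. This is
possible because each earlier lattice excludes a set of offsets of measure
$O(h^4h^{-1/2})=o(h^3)$ in $\R^3/h\Z^3$.

Fix $i$, omit it from the notation, and let $y$ be a lattice point with
$m=h^3\rho(y)>0$. Let $c=c(y)$, $\ell$, and $t_0$ be the parameters of $s^0$.
Partition $D$ by a square grid of mesh $h$, and choose a point $z_Q$ in each
cell $Q$ with $\sigma(Q)>0$. To $Q$ we assign a new beam with direction and
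density
\[
 \omega_Q=\frac{\omega+\frac mc\,\omega\times z_Q}
 {|\omega+\frac mc\,\omega\times z_Q|},
 \qquad
 m\sigma(Q)\,\zeta_{mh}\Bigl(\,\cdot-y-\frac mc(\ell z_Q-t_0\,\omega\times z_Q)\Bigr).
\]
Here $\zeta_r$ is a fixed mollifier scaled to radius $r$, chosen to be the
square of a smooth function. The polarization is a unit vector orthogonal to
$\omega_Q$ within $O(m)$ of $b$. The initial amplitude is the constant
$\alpha_0(y)$, and the screen is $s'(t,y)$. These beams form the \emph{cluster}
of $(i,y)$, with center $y+t\omega$. The claims on the initial energy and on
the supports follow at once.

The map $z\mapsto\frac mc(\ell z+(t-t_0)\omega\times z)$ is a rotation of
$\omega^\perp$ followed by a dilation of ratio
\[
 r=r(t)=\frac m{s^0(t,y)} .
\]
For $t\le h^{-1/2}$ we have $r\le Ch^{5/2}$, and normalizing $\omega_Q$ moves a
ray by at most $Cm^2t\le mh\le rh$. Thus, in the coordinates
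$x=y+t\omega+r\xi$, the cluster is $m\sigma_{h,t}$, where the probability
measure $\sigma_{h,t}$ is obtained from $\sigma$ by moving each point a
distance $O(h)$. A single new beam has Newtonian potential at most
$C\sigma(Q)/h\le Ch^{1/2}$. Use this for the boundedly many beams within
$O(rh)$ of a point $x$, and \eqref{eq:disc} for the others. For $0<\eta\le8$ we
obtain, with $C$ absolute,
\begin{equation}\label{eq:self}
 \frac mr\int_{|\xi-\xi'|\le\eta}\frac{\dd\sigma_{h,t}(\xi')}{|\xi-\xi'|}
 \le Cs^0\eta^{1/2}+Ch^{1/2}.
\end{equation}
In particular, a cluster has potential at most $Cs^0+Ch^{1/2}$.

Given $(t,x)$ with $t\le h^{-1/2}$, at most one center lies within $h^2/2$ of
$x$. Call that cluster \emph{near} and the others \emph{far}. A far cluster
whose center is at distance $d$ has potential at most $Ch^3/d$. Summing over
the lattices gives $\cK_h(t)\le C$ for $t\le h^{-1/2}$. At all times, summing
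the bound $C\sigma(Q)/h$ gives $\cK_h\le Ch^{-4}$. Hence
\begin{equation}\label{eq:Kh}
 \cK_h(t)\le C(1+t)^8\qquad(t\ge0).
\end{equation}

\smallskip\noindent\emph{Step 2: the Duhamel operator.}
Fix $T$, and write $\av\cdot_h$ for the sum over the new beams. If
$\norm{g(t)}_\infty\le\gamma(t)$, then for $t\le T$,
\begin{equation}\label{eq:cluster-duhamel}
 \norm{\cD\av g_h(t)}_\infty
 \le C_1\Bigl(\max_i\sup s_i^0\Bigr)\sup_{[t-h^4,t]}\gamma
 +C\int_0^t\frac{\gamma(t')\dd t'}{\sqrt{t-t'}}
 +o(1)\sup\gamma,
\end{equation}
where $C_1$ is absolute and time intervals are intersected with $[0,T]$. To see
this, use \eqref{eq:ray-kernel}, with $\tau=t-t'$. The near cluster with
$\tau\le h^4$ gives the first term, by \eqref{eq:self}. With $\tau\ge h^4$ it
gives $O(h)\sup\gamma$. So do the boundedly many far clusters with $d\le h$.
The other clusters satisfy $\sum h^3(d+\sqrt\tau)^{-3}\le C\tau^{-1/2}$ for
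$\tau\le1$, and $K$ is bounded for $\tau\ge1$.

\smallskip\noindent\emph{Step 3: the corrector.}
On the cluster of $(i,y)$ let $F^h,\alpha^h,V^h$ be the values of
$F_i,\alpha_i,V_i$ at $(t,y)$. Define
\[
 w=\cD\av F-\cD\av{F^h}_h .
\]
For $\tau\ge\tau_0>0$ the kernel is uniformly continuous, so these parts of the
two integrals differ by $o(1)$, by convergence of Riemann sums. For
$\tau\le\tau_0$, the first integral and the far clusters contribute
$O(\sqrt{\tau_0})+o(1)$. Therefore, uniformly in $(t,x)$ and up to $o(1)$, the
function $-w$ equals the contribution of the near cluster with $\tau\le h^4$.
In particular,
\begin{equation}\label{eq:w-bound}
 \norm{w(t)}_\infty\le C_1\norm{F(t)}_\infty+o(1),
\end{equation}
and $w=o(1)$ outside a set of measure $O(h^3)$. By \eqref{eq:K-controls}, $w$ is
bounded in $C_tH^{7/8}$. Consequently
\begin{equation}\label{eq:w-small}
 w\longrightarrow0\quad\text{in }C([0,T];L^6\cap H^{3/4}).
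\end{equation}

Now let $t\ge h^4$, and let $x=y+t\omega+r\xi$ belong to a cluster. Replace $K$
by $K_{\R^3}$ and put $\tau=r^2\tau'$. Up to $o(1)$, the near contribution is
\[
 \frac mr\int\!\!\int_0^{h^4/r^2}
 K_{\R^3}\bigl(\tau',\xi-\xi'+r\tau'\omega'\bigr)F^h(t-r^2\tau')
 \dd\tau'\dd\sigma_{h,t}(\xi'),
\]
where $\omega'$ is the direction of the beam that carries $\xi'$. Since
$r=O(h^3)$, we have $h^4/r^2\to\infty$. For $|\xi-\xi'|\ge\eta$ the inner
integral is $G(\xi-\xi')F^h(t)+o(1)$, by dominated convergence with the
majorant in \eqref{eq:ray-kernel}. The region $|\xi-\xi'|\le\eta$ is controlled
by \eqref{eq:self}. Since $\xi$ is within $O(h)$ of $D$, \eqref{eq:disc} gives
\begin{equation}\label{eq:w-trace}
 w=-s^0\Theta F^h+o(1)
 \quad\text{uniformly on the clusters, for }h^4\le t\le T .
\end{equation}
So the error $e(t)$, defined as the supremum of $|w+s^0\Theta F^h|$ over the
clusters, is $o(1)$ for $t\ge h^4$. It is bounded for all $t\le T$ by a
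constant $C_*$ independent of $h$.

\smallskip\noindent\emph{Step 4: nonlinear stability.}
Let $(u_h,X_h,\alpha_h)$ be the new solution, with drag $F_h$. Set
$v=u_h-u-w$ and
\[
 Z(t)=\norm{v(t)}_\infty,\qquad
 Y(t)=\sup_{[0,t]}\bigl(\norm{X_h-X}_{H^{3/4}}
 +\norm{\alpha_h-\alpha^h}_\infty\bigr).
\]
We work on the maximal interval in $[0,T]$ on which $Z\le C_*+1$ and $Y\le1$.
On a cluster, the new relative velocity differs from $V^h-s^0\Theta F^h$ by at
most $Z+e+o(1)$. The series rule \eqref{eq:series} and \eqref{eq:R} therefore
give
\begin{equation}\label{eq:drag-difference}
 \norm{F_h-F^h}_\infty\le\alpha_*(Z+e)+CY+o(1).
\end{equation}
Subtracting the mild equations yields
\begin{equation}\label{eq:v}
 v=\cD\bigl(-\diver(u_h\otimes u_h-u\otimes u)
 +\cL(u_h,X_h)-\cL(u,X)-\av{F_h-F^h}_h\bigr).
\end{equation}
By \eqref{eq:w-small} and the boundedness of $X$,
\[
 \norm{u_h\otimes u_h-u\otimes u}_6+\norm{\cL(u_h,X_h)-\cL(u,X)}_2
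 \le C(Z+Y)+o(1).
\]
With \eqref{eq:K-controls}, the source in \eqref{eq:v} is bounded in $H^{-1}$
by $C(Z+Y+e)+o(1)$. Since $e^{\tau\Delta}:H^{-1}\to H^{3/4}$ has integrable
norm,
\[
 \int_0^t\norm v_{H^{3/4}}\le C\int_0^t(Z+Y)+o(1).
\]
The difference $X_h-X$ has source $-(u_h\times(B_h-B)+(w+v)\times B,0)$.
Lemma~\ref{lem:multiplier} gives $\norm{u_h}_\cY\le C$, and $B$ is smooth.
Using \eqref{eq:drag-difference} for the amplitudes and then Gronwall's lemma,
we obtain
\begin{equation}\label{eq:Y}
 Y(t)\le C\int_0^tZ+o(1).
\end{equation}

Choose $c_0\le1/(2C_1)$. The operators $e^{\tau\Delta}\PP\diver:L^6\to L^\infty$
and $e^{\tau\Delta}\PP:L^2\to L^\infty$ have norm at most $C\tau^{-3/4}$ for
$\tau\le T$. Hence \eqref{eq:cluster-duhamel} and
\eqref{eq:drag-difference}--\eqref{eq:Y} give
\begin{equation}\label{eq:Z}
 Z(t)\le\frac12\sup_{[t-h^4,t]}(Z+e)
 +C\int_0^t(t-t')^{-3/4}Z(t')\dd t'+o(1).
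\end{equation}
On $[0,h^2]$ the integral is $o(1)$, so $Z\le C_*+o(1)$ there. The numbers
$Z_k=\sup_{[kh^4,h^2]}Z$ satisfy $Z_{k+1}\le\frac12Z_k+o(1)$ for $k\ge1$. Thus
$Z=o(1)$ on $[h^3,h^2]$. For later times apply \eqref{eq:Z} to
$\sup_{[h^3,t]}Z$, absorb the first term, and use the singular Gronwall lemma.
We find $Z=o(1)$ for $t\ge h^3$, and $Y=o(1)$. The bootstrap therefore reaches
time $T$.

Together with \eqref{eq:Kh} and \eqref{eq:w-bound}, this verifies the
hypotheses of Lemma~\ref{lem:persistence}. The new solutions are quiescent for
small $h$, and their amplitudes are at most $\alpha_*+o(1)$ for all time.
\end{proof}

\subsection{From bare beams to polarized packets}

\begin{lemma}[Geometric optics]\label{lem:optics}
Suppose a system of bare beams has a quiescent solution. There are smooth
admissible data $(u_0,X_{0,n})$ with global smooth solutions of
\eqref{eq:NSM}, such that $\norm{X_{0,n}-X_0}_2^2\to2\cE$ and
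$X_{0,n}\to X_0$ uniformly outside $\bigcup_i\supp\rho_i$.
\end{lemma}

\begin{proof}
The smooth functions $\psi_i(t,x)=(\varphi_i\sqrt{\alpha_i})(t,x-t\omega_i)$
satisfy
\begin{equation}\label{eq:transport}
 (\partial_t+\omega_i\cdot\nabla)\psi_i=\tfrac12(u\cdot\omega_i-1)\psi_i .
\end{equation}
By Lemma~\ref{lem:trapping}, $u-\bar u\to0$ uniformly as $t\to\infty$. Since $u$
is bounded in $H^{7/4}$, this also holds in $\A$. Thus
$\limsup\norm u_\A<\eps_0$, and the linear equations for $X$ and $\psi_i$ show
that they tend to zero in $\A$. Fix $T$ so large that
\begin{equation}\label{eq:late}
 \norm{u(T)}_\A+\norm{X(T)}_\A+2\sum_i\norm{\psi_i(T)}_\A<2\eps_0 .
\end{equation}

Number the beams $i=1,2,\dots$, and let $k_i\in\Z^3$ be a nearest lattice point
to the vector of length $ni$ in the direction $\omega_i$. Then
$\hat k_i=k_i/|k_i|\to\omega_i$, and $|k_i\pm k_l|\to\infty$ for $i\ne l$.
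Choose unit vectors $\tilde b_i\perp k_i$ tending to $b_i$. Omitting the index,
put
\[
 \phi=k\cdot x-|k|t,\qquad \mathsf r=(-\hat k\times\tilde b,\tilde b).
\]
The Maxwell--Ohm operator is
$\mathsf L=\partial_t+\mathsf M(\nabla)+\mathsf C$, where
\[
 \mathsf M(\xi)(E,B)=(-\xi\times B,\xi\times E),
 \qquad
 \mathsf C(E,B)=(E+u\times B,0).
\]
The symmetric matrix $\mathsf M(\hat k)$ has eigenvalues $0$ and $\pm1$. The
eigenvectors for $+1$ are $\mathsf r'=(-\hat k\times b',b')$ with $b'\perp k$;
let $\Pi$ be the orthogonal projection onto them. Direct calculation gives
\[
 \mathsf r'\cdot\mathsf L(\psi\mathsf r)
 =(b'\cdot\tilde b)\bigl(2(\partial_t+\hat k\cdot\nabla)\psi
 -(u\cdot\hat k-1)\psi\bigr).
\]
By \eqref{eq:transport}, $\Pi\mathsf L(\psi\mathsf r)\to0$ in $C([0,T];\A)$.
Define
\[
 W=\sqrt2\operatorname{Re}\Bigl[e^{\mathrm i\phi}\Bigl(\psi\mathsf r
 +\frac{\mathrm i}{|k|}\bigl(\mathsf M(\hat k)-I\bigr)^{-1}
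 (I-\Pi)\mathsf L(\psi\mathsf r)\Bigr)\Bigr].
\]
The second term cancels $(I-\Pi)\mathsf L(\psi\mathsf r)$. Modulation is an
isometry of $\A$, so $W$ is bounded and $\mathsf LW\to0$ in $C([0,T];\A)$.

Put $\widetilde X_n=X+\sum_iW_i$. Since
$((u-\omega)\times b)\times b=-P(u-\omega)$,
\[
 \cL(u,\widetilde X_n)=\cL(u,X)-\sum_i\psi_i^2P_i(u-\omega_i)+o(1)
 +\text{oscillating terms}.
\]
The sum is $\av F$. Each oscillating term is a uniformly smooth amplitude times
an exponential of spatial frequency $\pm k_i$, $\pm2k_i$, or $\pm k_i\pm k_l$
with $i\ne l$. Its image under $\cD$ tends to zero in $C([0,T];\A)$. Thus
$(u,\widetilde X_n)$ solves the mild form of \eqref{eq:NSM} up to $o(1)$.

Let $X_{0,n}$ be $\widetilde X_n(0)$ with its magnetic part projected onto
divergence-free fields of mean zero. Because $\tilde b_i\perp k_i$, this
changes it by $o(1)$ in $\A$. By the stability principle, the exact solution
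exists on $[0,T]$ and is $o(1)$-close to $(u,\widetilde X_n)$. It is global by
\eqref{eq:late} and Lemma~\ref{lem:trapping}(ii). Finally,
$X_{0,n}-X_0=\sum_i\sqrt2\,\psi_i(0)\cos(k_i\cdot x)\,\mathsf r_i+o(1)$
uniformly, and $|\mathsf r_i|^2=2$. This gives both convergence statements.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:realization}]
We first continue the solution past $T_1$, releasing the remaining beam energy
slowly. For small $\eta'>0$ choose a smooth nondecreasing function $\beta$ with
\[
 \min(a,\eta')\le\beta(a)\le\min(a,2\eta').
\]
For $t\ge T_1$ solve the forced system together with \eqref{eq:budget}, taking
$\mu_i=\beta(a_i)$. The local theory of Section~\ref{sec:beams} applies to this
law. Regard the $a_i$ as beams with $\rho_i=1$ and
$\alpha_i(t,y)=a_i(t,y+t\omega_i)$.

As long as $|u|\le1/4$, we have $\norm F_\infty\le3\eta'$, the potential $\cK$ is
constant, and \eqref{eq:budget} gives
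\[
 \int_{T_1}^t\norm{\av F}_1\le\frac54\sum_i\int_{T_1}^t\!\!\int\mu_i
 \le\frac53\sum_i\int a_i(T_1)\le\frac{\eps_0}2 .
\]
For small $\eta'$, Lemma~\ref{lem:trapping} shows that the solution is global
with $|u|\le1/8$. Each $\alpha_i$ decreases at rate at least
$\frac34\min(\alpha_i,\eta')$, and \eqref{eq:mean} gives
$\sup_{t\ge T_1}|\bar u|\le\frac34\eps_0+C\eps_0^2<\eps_0$. We have therefore
obtained a quiescent solution of a switched system, with $\kappa_i=\mu_i/a_i$
along the rays and $\cE=\sum_i\int a_i(0)$.

Apply Lemma~\ref{lem:switch}, and let $\alpha_*$ bound the new amplitudes.
Divide each focal screen into equal parts of size at most $c_0/(\alpha_*+2)$,
and divide further so that all beams have the same number $J\ge1$ of parts. A
focal screen with $y$ frozen is again a focal screen. We may thus apply
Lemma~\ref{lem:cluster} $J$ times, keeping the amplitudes below $\alpha_*+1$.
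The result is a bare system with a quiescent solution. Its initial beam energy
is arbitrarily close to $\cE$, and its supports have arbitrarily small measure.
Lemma~\ref{lem:optics} completes the proof.
\end{proof}

\section{A regularizing friction of vanishing cost}\label{sec:friction}

\subsection{Two-level cubic damping}

Take two beams with direction $e_1$ and polarizations $e_2$, $e_3$, and put
\[
 M=\operatorname{diag}(2,1,1),\qquad
 V=u-e_1,\qquad q=V\cdot MV,\qquad D_t=\partial_t+\partial_1 .
\]
Then $M$ is the sum of the two projections $P_i$, and $|V|^2\le q\le2|V|^2$.
For $L\ge1$ choose a smooth $\chi_L$ with $0\le\chi_L'\le1$, $\chi_L(q)=0$ for
$q\le L$, and $\chi_L(q)\ge q-2L$. For $0<\theta\le1$, the \emph{damped system}
is \eqref{eq:NSM} with the additional force $-\mu MV$, where
\begin{equation}\label{eq:mu}
 \mu=\theta q+\chi_L(q)\le2q .
\end{equation}
With $f=j\times B$, its momentum equation reads
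\begin{equation}\label{eq:damped}
 D_tV-\Delta V=\PP\bigl(-V\cdot\nabla V-\mu MV+f\bigr).
\end{equation}
Its \emph{cost} on $[0,T]$ is
\[
 \mathcal C=\int\mu(0)+\int_0^T\!\!\int\bigl(|D_t\mu|+\mu|V|\bigr).
\]

\begin{lemma}[Regularity of the damped system]\label{lem:damped}
For every $R$ there are $T$ and $\delta$ such that, under \eqref{eq:class} and
for all $\theta$ and $L$, the damped solution is smooth on $[0,T]$ and
\begin{equation}\label{eq:uniform}
 \sup_t\norm X_{H^{3/4}}\le\frac1T,
 \qquad
 \sup_t\norm V_2^2+\int_0^T\!\!\int\bigl(|\nabla u|^2+\mu q+\mu^2\bigr)\le C_R .
\end{equation}
Moreover, there is $T_1\in(0,T]$ with
\begin{equation}\label{eq:small-time}
 \norm{u(T_1)}_\infty+\norm{X(T_1)}_{H^{3/4}}\le\frac{\eps_0}8+\mathcal C .
\end{equation}
\end{lemma}

\begin{proof}
The constants $C_R$ below do not depend on $T,\theta,L$. Let $T\ge2$, and work
on an interval of smoothness in $[0,T]$ on which $\norm X_{H^{3/4}}\le1/T$.
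Ohm's law gives
\[
 V\cdot f=-j\cdot(j-E-e_1\times B)\le|X|^2 .
\]
Testing \eqref{eq:damped} with $V$, and using $\mu^2\le2\mu q$, proves the
second bound in \eqref{eq:uniform}.

We use the Lorentz-space inclusions $H^1\subset L^{6,2}$ and
$L^{6,2}\cdot L^2\subset L^{3/2,1}\subset B^{-1/2}_{2,1}$. The last one follows
from Bernstein's inequality by real interpolation. They give
\[
 \norm{u\cdot\nabla u+\mu MV-f}_{B^{-1/2}_{2,1}}
 \le C\bigl(1+\norm u_{H^1}\bigr)
 \bigl(\norm{\nabla u}_2+\norm\mu_2+\norm X_4^2\bigr),
\]
which is bounded in $L^1_t$. Integrating the heat equation on each dyadic block
gives $\norm u_{L^1_tB^{3/2}_{2,1}}\le C(R,T)$. Since $B^{3/2}_{2,1}$ multiplies
$H^{3/4}$ \cite[Chapter~2]{BCD}, we obtain
$\norm X_{H^{3/4}}\le e^{C'(R,T)}\delta$. The choice
$\delta=e^{-C'(R,T)}/(2T)$ closes the bootstrap.

Next test \eqref{eq:damped} with $-\Delta u$. The friction has a good sign:
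\[
 \partial_k(\mu MV)\cdot\partial_kV
 =\mu\,\partial_kV\cdot M\partial_kV+2\mu'(q)(V\cdot M\partial_kV)^2
 \ge\mu|\partial_kV|^2 .
\]
Also $\norm f_2\le C\norm X_4^2(1+\norm u_\infty)
\le T^{-2}(C_R+C\norm{\Delta u}_2)$. We estimate the convection term in two
ways: by $\norm{V\cdot\nabla V}_2^2\le\int(\mu+2L)|\nabla u|^2$, or by the usual
bound $C\norm{\nabla u}_2^{3/2}\norm{\Delta u}_2^{3/2}$. For large $T$ this
gives
\begin{equation}\label{eq:H1}
 \frac{\dd}{\dd t}\norm{\nabla u}_2^2+\frac12\norm{\Delta u}_2^2
 \le\min\bigl(4L\norm{\nabla u}_2^2,\,C\norm{\nabla u}_2^6\bigr)+C_RT^{-4}.
\end{equation}
The first alternative bounds $u$ in $L^\infty_tH^1$. The source in
\eqref{eq:damped} is then bounded in $L^\infty_tL^{3/2}$, so $u$ is bounded in
$L^\infty_tH^{3/2-\eta}$ for every $\eta>0$. A second application of parabolic
smoothing bounds $u$ in $L^\infty_{t,x}$. Hence the solution is smooth on
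$[0,T]$.

By \eqref{eq:uniform} there is $t_*\in[0,T-1]$ with
$\norm{\nabla u(t_*)}_2^2\le C_R/T$. For large $T$, the second alternative in
\eqref{eq:H1} gives $\int_{t_*}^{t_*+1}\norm{\Delta u}_2^2\le C_R/T$. Thus
$\norm{u-\bar u}_\infty\le C_RT^{-1/2}$ at some time $T_1\in(t_*,t_*+1]$.
Averaging \eqref{eq:damped} gives $|\bar u|\le C_R/T+\mathcal C$. We obtain
\eqref{eq:small-time} by fixing $T=T(R)$ large.
\end{proof}

\begin{proposition}[Vanishing cost]\label{prop:cost}
For fixed smooth data satisfying \eqref{eq:class}, with $T$ as above,
\[
 \limsup_{L\to\infty}\mathcal C\le C\theta^{1/4},
\]
where $C$ does not depend on $\theta$.
\end{proposition}

\begin{proof}
Lebesgue norms in this proof are over $(0,T)\times\T^3$, unless a time is
displayed. From \eqref{eq:uniform}, $\norm V_4\le C\theta^{-1/4}$. The source
in \eqref{eq:damped} is at most $C(1+|V|)(|\nabla V|+\mu+|X|^2)$, and the second
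factor is bounded in $L^2$. Maximal regularity for the heat equation, in the
frame moving with velocity $e_1$, gives
\begin{equation}\label{eq:maximal}
 \norm{D_tV}_{4/3}+\norm{\nabla^2V}_{4/3}\le C\theta^{-1/4},
\end{equation}
uniformly in $L$. By \eqref{eq:mu},
\[
 |D_t\mu|+\mu|V|
 \le C\bigl(\theta+\mathbf1_{\{q>L\}}\bigr)\bigl(|V||D_tV|+|V|^3\bigr),
\]
and $\mu(0)=\theta q(0)$ for large $L$. H\"older's inequality yields
\begin{equation}\label{eq:cost-bound}
 \mathcal C\le C\theta^{1/4}+C_\theta\norm{V\mathbf1_{\{q>L\}}}_4 .
\end{equation}

It remains to show that the last norm tends to zero for fixed $\theta$. Add the
subscript $L$, and take any sequence $L\to\infty$. By \eqref{eq:uniform},
\eqref{eq:maximal}, and the Aubin--Lions lemma, a subsequence satisfies
\[
 V_L\to V\ \text{a.e. and in }L^2_tL^3_x,\qquad
 \nabla V_L\weak\nabla V\ \text{in }L^2,\qquad
 V_L(T)\weak V(T)\ \text{in }L^2_x .
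\]
We may also assume $f_L\weak f$ in $L^2_tL^{3/2}_x\cap L^{4/3}$, since
$|f_L|\le C(1+|V_L|)|X_L|^2$. The term $\chi_L(q_L)MV_L$ is bounded in
$L^{4/3}$ and tends to zero a.e., hence weakly. So $V$ solves
\eqref{eq:damped} with $\mu=\theta q$ and this force $f$.

Every term of the limiting equation lies in $L^{4/3}$, and $V\in L^4$. We may
therefore test with $V$, obtaining the equality
\[
 \frac12\norm{V(T)}_2^2+\norm{\nabla V}_2^2+\theta\norm q_2^2
 =\frac12\norm{V(0)}_2^2+\int_0^T\!\!\int f\cdot V .
\]
The same identity holds for $V_L$, with an additional nonnegative term on the
left. The right-hand sides converge, and each term on the left is lower
semicontinuous. Hence $\norm{q_L}_2\to\norm q_2$. With a.e.\ convergence this
gives $q_L\to q$ in $L^2$. Thus $|V_L|^4$ is uniformly integrable, and the last
term in \eqref{eq:cost-bound} tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
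Let $T$ and $\delta$ be given by Lemma~\ref{lem:damped}, and let
$0<\eta\le\eps_0/32$. By Proposition~\ref{prop:cost}, choose first $\theta$ and
then $L$ so that $\mathcal C<\eta$. Choose a smooth function $a_0$ with
$\int a_0\le2\eta$ and
\[
 a_0(y)>\mu(0,y)+\int_0^{T}\bigl(|D_t\mu|+\mu|V|\bigr)(t,y+te_1)\dd t .
\]
Let $a$ solve $D_ta=\mu V_1$ with $a(0)=a_0$. Along each ray
$\mu<a\le2a_0$. Thus \eqref{eq:budget} holds for both beams with $\mu_i=\mu$
and $a_i=a$, and \eqref{eq:terminal} holds by \eqref{eq:small-time}.
Proposition~\ref{prop:realization} gives a global smooth solution of
\eqref{eq:NSM} with $\norm{X_0'-X_0}_2^2\le9\eta$. Take $\eta<\eps^2/9$.
\end{proof}

\subsection{Large electromagnetic data}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
Take the six beams $(\omega,b)=(\pm e_k,e_{k+1})$, with indices modulo three,
and the common coefficient $\mu(t)=\Lambda e^{-t/2}$. Their total force is
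$-4\mu u$. Given a small $\eta'>0$, fix $T_0$ with
$\norm{\cS(T_0)X_0}_{H^2}<\eta'$, and put $\Lambda'=4\Lambda e^{-T_0/2}$. On
$[0,T_0]$, Duhamel's formula in the algebra $H^2$ gives
\[
 \norm{u(t)}\le e^{-\Lambda't}\norm{u_0}
 +C\int_0^te^{-\Lambda'(t-t')}
 \Bigl(\frac{\norm u^2}{\sqrt{t-t'}}+(1+\norm u)\norm X^2\Bigr)\dd t' .
\]
A bootstrap shows, as $\Lambda\to\infty$, that the solution exists on $[0,T_0]$
with
\[
 \norm{u(t)}_{H^2}\le e^{-\Lambda't}\norm{u_0}_{H^2}+o(1),
 \qquad
 \norm{X(t)-\cS(t)X_0}_{H^2}=o(1).
\]
By Lemma~\ref{lem:trapping}(ii) it is global, and its $H^2$ norm is at most
$C\eta'$ after $T_0$. In particular, $u$ is bounded uniformly in $\Lambda$, and
$|u|\le1/4$ outside an initial interval of length $o(1)$.

For $T_1\ge T_0$ define
\[
 a_i(t,y+t\omega_i)=2\mu(T_1)
 +\int_t^{T_1}\mu(t')\bigl(1-u(t',y+t'\omega_i)\cdot\omega_i\bigr)\dd t' .
\]
Since $\int_t^{T_1}\mu=2\mu(t)-2\mu(T_1)$, we have
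$a_i\ge(\frac32-o(1))\mu\ge\mu$ for large $\Lambda$. So \eqref{eq:budget}
holds. With $\eta'$ small, $\Lambda$ large, and then $T_1$ large,
\eqref{eq:terminal} holds too. Proposition~\ref{prop:realization} and
H\"older's inequality give
\[
 \norm{X_0'-X_0}_p\le C\eta
 +\eta^{1/p-1/2}\Bigl(2\sum_i\int a_i(0)+\eta\Bigr)^{1/2},
\]
which tends to zero with $\eta$.
\end{proof}

\subsection{A finite-energy consequence}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Mollification preserves \eqref{eq:class}, so the first assertion follows from
Theorem~\ref{thm:main}.

For the second we use the relative energy inequality; compare \cite{ASR}. Let
$(u^*,X^*)$ be a smooth solution with current $j^*$, and let $(u,X)$ be a Leray
solution. Mark their differences by a prime. Test each system with the other
solution and use \eqref{eq:energy}. The terms $u'\cdot(j'\times B)$ and
$j'\cdot(u'\times B)$ cancel, and what remains is
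\begin{multline*}
 \tfrac12\norm{(u',X')(t)}_2^2+\int_0^t\bigl(\norm{\nabla u'}_2^2+\norm{j'}_2^2\bigr)
 \le\tfrac12\norm{(u',X')(0)}_2^2\\
 +\int_0^t\!\!\int\bigl(-(u'\cdot\nabla u^*)\cdot u'
 +j'\cdot(u^*\times B')+u'\cdot(j^*\times B')\bigr).
\end{multline*}
Let $\mathsf z$ be a datum with a global smooth solution, and let $n\ge1$. By
Gronwall's lemma there is an open $L^2$ ball $U_n(\mathsf z)$ around $\mathsf z$
such that, for every Leray solution starting in it, the left-hand side is at
most $1/n$ on $[0,n]$. The set
\[
 \mathcal G\cap\bigcap_n\bigcup_{\mathsf z}U_n(\mathsf z)
\]
is a $G_\delta$ in $\mathcal G$. It contains every $\mathsf z$, so it is dense.

Take a datum in this set, and approximate it in $L^2$ by data with global
smooth solutions. For each $n$ the approximating data eventually lie in a
single ball $U_n(\mathsf z)$. Hence $(u,X)$ is Cauchy in $C_tL^2$ and
$(\nabla u,j)$ is Cauchy in $L^2_{t,x}$, locally in time. The limit is a global
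Leray solution satisfying \eqref{eq:energy}. Any other Leray solution with this
datum is within $O(n^{-1/2})$ of it on $[0,n]$ for every $n$, so the two
coincide.
\end{proof}

\begin{remark}[Role of the smallness assumption]
Proposition~\ref{prop:realization} places no restriction on the size of the
initial data. Condition \eqref{eq:class} is used only to bound $X$ in the
damped system. To remove it from Theorem~\ref{thm:main}, it would be enough to
find a friction satisfying \eqref{eq:budget} and \eqref{eq:terminal} with
arbitrarily small initial energy when $X_0$ is large.
Corollary~\ref{cor:generic} would then give existence and uniqueness of Leray
solutions for generic admissible finite-energy data.
\end{remark}

\begin{thebibliography}{99}
\footnotesize

\bibitem{Allaire}
G. Allaire.
\newblock Homogenization of the Navier--Stokes equations in open sets perforated with tiny holes I.
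\newblock \emph{Archive for Rational Mechanics and Analysis}, 113:209--259, 1991.

\bibitem{AG}
D. Ars\'enio and I. Gallagher.
\newblock Solutions of Navier--Stokes--Maxwell systems in large energy spaces.
\newblock \emph{Transactions of the American Mathematical Society}, 373:3853--3884, 2020.

\bibitem{AHH}
D. Ars\'enio, Z. Hassainia, and H. Houamed.
\newblock Axisymmetric incompressible viscous plasmas: Global well-posedness and asymptotics.
\newblock \emph{Forum of Mathematics, Sigma}, 12:e79, 2024.

\bibitem{ASR}
D. Ars\'enio and L. Saint-Raymond.
\newblock \emph{From the Vlasov--Maxwell--Boltzmann System to Incompressible Viscous Electro-Magneto-Hydrodynamics. Volume I}.
\newblock European Mathematical Society, 2019.

\bibitem{BMN}
A. Babin, A. Mahalov, and B. Nicolaenko.
\newblock Global regularity of 3D rotating Navier--Stokes equations for resonant domains.
\newblock \emph{Indiana University Mathematics Journal}, 48:1133--1176, 1999.

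\bibitem{BCD}
H. Bahouri, J.-Y. Chemin, and R. Danchin.
\newblock \emph{Fourier Analysis and Nonlinear Partial Differential Equations}.
\newblock Springer, 2011.

\bibitem{CH}
A. Cheskidov and H. Hou.
\newblock Global existence of smooth solutions to the Navier--Stokes equations for initial data with infinite energy.
\newblock arXiv:2610.18797, 2026.

\bibitem{DGR}
L. Desvillettes, F. Golse, and V. Ricci.
\newblock The mean-field limit for solid particles in a Navier--Stokes flow.
\newblock \emph{Journal of Statistical Physics}, 131:941--967, 2008.

\bibitem{Falconer}
K.~J. Falconer.
\newblock Sets with prescribed projections and Nikodym sets.
\newblock \emph{Proceedings of the London Mathematical Society}, 53:48--64, 1986.

\bibitem{FL}
F. Flandoli and D. Luo.
\newblock High mode transport noise improves vorticity blow-up control in 3D Navier--Stokes equations.
\newblock \emph{Probability Theory and Related Fields}, 180:309--363, 2021.

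\bibitem{GIM}
P. Germain, S. Ibrahim, and N. Masmoudi.
\newblock Well-posedness of the Navier--Stokes--Maxwell equations.
\newblock \emph{Proceedings of the Royal Society of Edinburgh Section A}, 144:71--86, 2014.

\bibitem{HR}
K.~W. Hajduk and J.~C. Robinson.
\newblock Energy equality for the 3D critical convective Brinkman--Forchheimer equations.
\newblock \emph{Journal of Differential Equations}, 263:7141--7161, 2017.

\bibitem{HB}
J. Happel and H. Brenner.
\newblock \emph{Low Reynolds Number Hydrodynamics}.
\newblock Prentice-Hall, 1965.

\bibitem{HIS}
H. Houamed, S. Ibrahim, and B. Said-Houari.
\newblock Optimal time-decay of global solutions to the Navier--Stokes--Maxwell system.
\newblock arXiv:2609.15095, 2026.

\bibitem{IK}
S. Ibrahim and S. Keraani.
\newblock Global small solutions for the Navier--Stokes--Maxwell system.
\newblock \emph{SIAM Journal on Mathematical Analysis}, 43:2275--2295, 2011.

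\bibitem{JRZ}
F. Jiang, X. Ren, and Y. Zhou.
\newblock On global-in-time solutions of incompressible MHD equations with small Alfv\'en numbers.
\newblock arXiv:2604.23735, 2026.

\bibitem{JMR}
J.-L. Joly, G. M\'etivier, and J. Rauch.
\newblock Coherent nonlinear waves and the Wiener algebra.
\newblock \emph{Annales de l'Institut Fourier}, 44:167--196, 1994.

\bibitem{Masmoudi}
N. Masmoudi.
\newblock Global well posedness for the Maxwell--Navier--Stokes system in 2D.
\newblock \emph{Journal de Math\'ematiques Pures et Appliqu\'ees}, 93:559--571, 2010.

\bibitem{RZ}
M. R\"ockner and X. Zhang.
\newblock Tamed 3D Navier--Stokes equation: existence, uniqueness and regularity.
\newblock \emph{Infinite Dimensional Analysis, Quantum Probability and Related Topics}, 12:525--549, 2009.

\bibitem{SaidHouari}
B. Said-Houari.
\newblock Global well-posedness and decay estimates for solutions of the Navier--Stokes--Maxwell system.
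\newblock arXiv:2609.33241, 2026.

\bibitem{Yu}
C. Yu.
\newblock Spectral compactness and critical Lorentz defects for Maxwell--Ohm evolution with prescribed velocity.
\newblock arXiv:2609.24962, 2026.

\end{thebibliography}
\end{document}
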